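\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Completeness of the Kronecker Product Constructions of Lax and
Zero Curvature Representations, and the Product Model Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\eop}{\ $\blacksquare$\medskip}
\begin{document}
\maketitle

\begin{abstract}
We determine all local holomorphic rules that turn arbitrary continuous or
discrete zero curvature representations into new ones. Up to gauge
equivalence, they are built from Kronecker products, invariant subspaces,
direct sums and abelian factors. We also answer in the negative a problem of
Ma and Guo: the commutator of two integrable flows need not have any
nontrivial local representation, of any matrix size or order.
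\end{abstract}

An integrable model has many Lax or zero curvature representations, and one
would like to know how they can be produced from one another. Extending work
of Steeb and Heng (1996), Ma and Guo (1997) gave three constructions. From two
representations of one model, of sizes $M$ and $N$, they obtained a third with
\begin{align}
L_3&=\alpha_1L_1\otimes L_2+\alpha_2(L_1\otimes I_N+I_M\otimes L_2)
 &&\text{(Lax)},\notag\\
U_3&=U_1\otimes I_N+I_M\otimes U_2&&\text{(continuous)},\label{mg}\\
U_3&=U_1\otimes U_2&&\text{(discrete)},\notag
\end{align}
the time part being the Kronecker sum of the given time parts. Their examples
show that the last two formulas cannot be interchanged if this time part is
kept. They also posed a problem. If $u_t=K$ and $u_t=S$ have representations
with different spectral matrices, what is the representation of the product
model $u_t=[K,S]$? They expected a Kronecker product formula.

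Kronecker products have since been used to build integrable couplings (Yu and
Li 2008). The theory of representations modulo gauge transformations has
developed separately. It rests on the characteristic matrix of Marvan (1993)
and Sakovich (1995), and on Lie algebras that govern all coverings or
representations of an equation (Igonin 2006, Igonin and Manno 2019). It has
given nonintegrability results for scalar equations of orders two and five
(Marvan 2002, Igonin and Manno 2020). For lattices, Igonin (2024, 2026a,
2026b) has found gauge reductions, gauge invariants and a test for the
triviality of a given pair.

In this paper we prove converses to the three constructions (\ref{mg}) and
settle the product model problem. Theorems 2 and 3 classify the constructions
of zero curvature representations, allowing output of any size and nonlinear
dependence on any finite number of derivatives or shifts. The ``if'' parts of
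these theorems are standard, and Theorem 1 is essentially classical invariant
theory (Procesi 1976). To our knowledge the ``only if'' parts of Theorems 2
and 3 are new, as is Theorem 4 on product models.

We work over $\mathbb C$. Let $G$ be a connected complex matrix Lie group with
Lie algebra $\g$. Let $E$ be the shift operator, and write $X^{(j)}=E^jX$. The
three types of equation are
\begin{align}
&L_{1t}=[A_1,L_1],\quad L_{2t}=[A_2,L_2],&&L_1,A_1\in gl_M,\ \ L_2,A_2\in gl_N,
 \label{lax}\\
&U_t-V_x+[U,V]=0,&&U,V\in\g,\label{czc}\\
&U_t=(EV)U-UV,&&U\in G,\ \ V\in\g.\label{dzc}
\end{align}
Two zero curvature representations correspond to $G=GL_M\times GL_N$,
$U=\operatorname{diag}(U_1,U_2)$ and $V=\operatorname{diag}(V_1,V_2)$. Other
groups cover any number of representations, as well as block triangular ones.
After the time derivatives of $L_i$ or $U$ are eliminated, the independent
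variables in the three cases are
\begin{equation}\label{var}
\{L_i,\ \pa_t^kA_i\},\qquad\{\pa_x^jU,\ \pa_x^j\pa_t^kV\},\qquad
\{U^{(j)},\ \pa_t^kV^{(j)}\}.
\end{equation}
A {\it local function} is a holomorphic function of finitely many of these
variables, defined for all their values. A {\it rule} is a pair $(L_3,A_3)$ or
$(U_3,V_3)$ of square matrices of local functions that identically satisfies
an equation of the same type. Like (\ref{mg}), a rule therefore applies to
every model. The gauge transformation by an invertible local matrix $\Gamma$
sends $V$ to $\Gamma_t\Gamma^{-1}+\Gamma V\Gamma^{-1}$. It sends $U$ to
$\Gamma_x\Gamma^{-1}+\Gamma U\Gamma^{-1}$ in the continuous case and to
$(E\Gamma)U\Gamma^{-1}$ in the discrete case. Total derivatives are denoted by
$D_x,D_t$ or by subscripts, and $X'[\eta]$ is the Gateaux derivative of $X$ in
the direction $\eta$.

\begin{thm} {\rm (Lax representation)}
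Let $A_3=A_1\otimes I_N+I_M\otimes A_2$. Then $(L_3,A_3)$ is a rule if and
only if
\begin{equation}\label{L3}
L_3=\sum_{i=0}^{M-1}\sum_{j=0}^{N-1}c_{ij}\,L_1^i\otimes L_2^j,
\end{equation}
where the $c_{ij}$ are entire functions of $\tr L_1,\dots,\tr L_1^M$ and
$\tr L_2,\dots,\tr L_2^N$. For a rule with any other $A_3$, of any size, each
$\tr L_3^k$ is still an entire function of these traces.
\end{thm}
{\bf Proof:}
The traces are conserved and each $L_1^i\otimes L_2^j$ satisfies the Lax
equation with $A_3$, so (\ref{L3}) is a rule.

Conversely, suppose that $L_3$ depends on some $\pa_t^kA_i$, with $k$ maximal.
Then $L_{3t}$ depends on $\pa_t^{k+1}A_i$ while $[A_3,L_3]$ does not. Hence
$L_3=L_3(L_1,L_2)$. Since $A_1,A_2$ are arbitrary, the Lax equation integrates
to
\[
L_3(g_1L_1g_1^{-1},g_2L_2g_2^{-1})
=(g_1\otimes g_2)\,L_3(L_1,L_2)\,(g_1\otimes g_2)^{-1}.
\]
In particular $L_3$ commutes with $L_1\otimes I_N$ and $I_M\otimes L_2$.

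Let $L_1,L_2$ be companion matrices, so that the vectors
$L_1^ie_1\otimes L_2^je_1$ with $i<M$, $j<N$ form the standard basis. Let
$c_{ij}$ be the coordinates of $L_3(e_1\otimes e_1)$. They are entire in the
coefficients of the characteristic polynomials, and hence in the traces. The
two sides of (\ref{L3}) agree on $e_1\otimes e_1$, and by commutativity on the
whole basis. Conjugates of companion matrices are dense, so (\ref{L3}) holds
everywhere. For the last assertion, the same argument applied to
$(\tr L_3^k)_t=0$ shows that $\tr L_3^k$ depends only on the conjugacy classes
of $L_1$ and $L_2$, and we again evaluate it on companion matrices.\eop

Thus no rule produces an integral of motion independent of the known ones. For
zero curvature equations we need not prescribe the time part at all.

\begin{thm} {\rm (Continuous zero curvature representation)}
A pair $(U_3,V_3)$ of local matrices is a rule for (\ref{czc}) if and only if
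it is gauge equivalent to
\begin{equation}\label{cnf}
\bigl(\sigma(U)+P,\ \sigma(V)+Q\bigr),
\end{equation}
where $\sigma$ is a representation of $\g$, and $P,Q$ are constant matrices
commuting with each other and with $\sigma(\g)$. The triple $(\sigma,P,Q)$ is
unique up to simultaneous conjugation. If $U_3$ is a function of $U$ alone,
then the rule itself has the form (\ref{cnf}).
\end{thm}
{\bf Proof:}
The curvature of (\ref{cnf}) is $\sigma(U_t-V_x+[U,V])=0$, which gives
sufficiency. Now let $(U_3,V_3)$ be a rule, and let $P,Q$ be its values when
all variables (\ref{var}) vanish. Then $[P,Q]=0$. Substitute
\[
U=\Psi_x\Psi^{-1},\qquad V=\Psi_t\Psi^{-1},\qquad\Psi=e^{\psi},
\]
with an arbitrary $\g$-valued function $\psi(x,t)$. Then $U_3,V_3$ become
entire functions of $\psi$ and its derivatives, and have zero curvature for
every $\psi$. We first construct an invertible matrix $H$, entire in $\psi$
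and finitely many of its derivatives, such that
\begin{equation}\label{H}
H_x=U_3H-HP,\qquad H_t=V_3H-HQ.
\end{equation}
The construction is a matrix version of the homotopy formula for the
variational complex (Olver 1993).

The operators $\nabla_x=D_x-\ad U_3$ and $\nabla_t=D_t-\ad V_3$ commute.
Varying $\psi$ in an arbitrary direction $\eta(x,t)$ gives
$\nabla_tU_3'[\eta]=\nabla_xV_3'[\eta]$. Integration by parts in $x$ yields
\[
U_3'[\eta]=\nabla_xR[\eta]+B[\eta],
\]
where $R$ and $B$ are linear differential expressions in $\eta$, and $B$
contains no $x$-derivative of $\eta$. Therefore
\[
\nabla_tB[\eta]=\nabla_x\bigl(V_3'[\eta]-\nabla_tR[\eta]\bigr).
\]
The left side contains no $x$-derivative of $\eta$, whereas $\nabla_x$ of a
nonzero linear expression always contains one. So the bracket on the right
vanishes, and $\nabla_tB[\eta]=0$. The highest $t$-derivative of $\eta$ then
shows that $B=0$. We have obtained
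\begin{equation}\label{R}
U_3'[\eta]=\nabla_xR[\eta],\qquad V_3'[\eta]=\nabla_tR[\eta].
\end{equation}

For $0\le s\le1$, let $U^s$ be $U_3$ evaluated at $s\psi$, and let $R^s$ be
$R[\psi]$ with its coefficients evaluated at $s\psi$. By (\ref{R}),
$\pa_sU^s=D_xR^s-[U^s,R^s]$. Define $H^s$ by the linear equation
$\pa_sH^s=R^sH^s$ with $H^0=I$. Then
\[
Y^s=D_xH^s-U^sH^s+H^sP
\]
satisfies $\pa_sY^s=R^sY^s$ and $Y^0=0$, so $Y^s=0$. The same holds in the
$t$-direction. Thus $H=H^1$ solves (\ref{H}), and $H=I$ when $\psi\equiv0$.

Next we descend from $\Psi$ to $U,V$. We have
\[
\pa_x^{j+1}\Psi=(\pa_x^jU+\cdots)\Psi,\qquad
\pa_x^j\pa_t^{k+1}\Psi=(\pa_x^j\pa_t^kV+\cdots)\Psi,
\]
where the dots are polynomials in variables (\ref{var}) of lower order. So for
$\Psi$ near $I$ we may regard $H=H[\Psi]$ as a function of $\Psi$ and of the
variables (\ref{var}), entire in the latter. For constant $g\in G$ near $I$,
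the substitution $\Psi\mapsto\Psi g$ leaves $U,V$ unchanged, so $H[\Psi g]$
also solves (\ref{H}). Hence $c=H[\Psi]^{-1}H[\Psi g]$ satisfies
\[
c_x=[P,c],\qquad c_t=[Q,c].
\]
If $c$ depended on some $\pa_x^j\pa_t^k\psi$, with $j$ maximal, then $c_x$
would depend on $\pa_x^{j+1}\pa_t^k\psi$ while $[P,c]$ would not. Thus $c$ is a
constant $\rho(g)$ commuting with $P$ and $Q$.

The identity $H[\Psi g]=H[\Psi]\rho(g)$ shows that $\rho$ is a holomorphic
local homomorphism. Let $\sigma$ be its differential. The same identity gives
$H=\Gamma\rho(\Psi)$, where $\Gamma$ is the local matrix obtained by setting
$\Psi=I$ in $H$ while keeping the variables (\ref{var}). Since
$\rho(\Psi)_x=\sigma(U)\rho(\Psi)$ and $\rho(\Psi)_t=\sigma(V)\rho(\Psi)$,
equations (\ref{H}) say that $\Gamma$ transforms (\ref{cnf}) into $(U_3,V_3)$.

Finally, let $U_3$ depend on $U$ alone, and let $\Gamma$ be any gauge
transformation from (\ref{cnf}) to $(U_3,V_3)$. In
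$\Gamma_x=U_3\Gamma-\Gamma(\sigma(U)+P)$, a variable of $\Gamma$ with the most
$x$-derivatives would produce on the left a variable absent from the right. So
$\Gamma$ is constant. This proves the last assertion and also uniqueness.\eop

The matrix $U_1\otimes U_2$ is not affine in $(U_1,U_2)$. It therefore cannot
be completed to a continuous rule by any choice of $V_3$.

\begin{thm} {\rm (Discrete zero curvature representation)}
Let $(U_3,V_3)$ be local matrices, with $U_3$ invertible at $U\equiv I$,
$V\equiv0$. They form a rule for (\ref{dzc}) if and only if they are gauge
equivalent to
\begin{equation}\label{dnf}
\bigl(P\rho(U),\ \sigma(V)+Q\bigr),
\end{equation}
where $\rho$ is a holomorphic representation of $G$ with differential
$\sigma$, and $P,Q$ are constant matrices commuting with each other and with
$\rho(G)$. The triple $(\rho,P,Q)$ is unique up to simultaneous conjugation.
If $U_3$ is a function of $U$ alone, then the rule itself has the form
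(\ref{dnf}).
\end{thm}
{\bf Proof:}
Sufficiency follows from $\rho(U)_t=\sigma(EV)\rho(U)-\rho(U)\sigma(V)$. Given
a rule, let $P,Q$ be its values at $U\equiv I$, $V\equiv0$. Then $P$ is
invertible and $[P,Q]=0$. Substitute $U=(E\Psi)\Psi^{-1}$, where $\Psi\in G$
and $\Psi_t=V\Psi$. Site $j$ now carries the data
\[
z_j=(\Psi^{(j)},V^{(j)},V_t^{(j)},\dots),
\]
and $D_t$ acts on each site separately. Call a site empty if
$z_j=(I,0,0,\dots)$. This condition is preserved by $D_t$.

Suppose that all sites outside a finite set are empty. For large $n$ the
product $T=U_3^{(n-1)}\cdots U_3^{(-n)}$ satisfies
\begin{equation}\label{T}
T_t=V_3^{(n)}T-TV_3^{(-n)}=[Q,T].
\end{equation}
Any holomorphic function $T$ of finitely many site variables with $T_t=[Q,T]$
is constant. Indeed, considering the highest time derivative shows that $T$
depends only on the $\Psi^{(j)}$. Then $T_t$ is linear in the $V^{(j)}$, while
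$[Q,T]$ is free of them. So all derivatives of $T$ vanish, and $G$ is
connected. Consequently $T=P^{2n}$. In particular $U_3$ is invertible
everywhere.

We can therefore define, independently of large $n$,
\[
H=U_3^{(-1)}\cdots U_3^{(-n)}P^{-n}
 =\bigl(U_3^{(n-1)}\cdots U_3^{(0)}\bigr)^{-1}P^{n}.
\]
Let $U_3$ involve only the sites $|j|\le r$. The first expression does not
depend on $z_j$ for $j\ge r$, and the second does not depend on $z_j$ for
$j<-r$. Hence $H$ is a holomorphic function of finitely many site variables.
The first expression also gives
\begin{equation}\label{dH}
EH=U_3HP^{-1},\qquad H_t=V_3H-HQ.
\end{equation}

For $g\in G$, replace every $\Psi^{(j)}$ by $\Psi^{(j)}g$. By (\ref{dH}), the
matrix $c=H[\Psi]^{-1}H[\Psi g]$ satisfies $c_t=[Q,c]$ and $Ec=PcP^{-1}$. So
$c$ is a constant $\rho(g)$ commuting with $P$ and $Q$. The identity
$H[\Psi g]=H[\Psi]\rho(g)$ shows that $\rho$ is a holomorphic representation.
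Taking $g=(\Psi^{(0)})^{-1}$ gives $H=\Gamma\rho(\Psi^{(0)})$, where $\Gamma$
involves $\Psi$ only through the matrices $\Psi^{(j)}(\Psi^{(0)})^{-1}$. These
are products of shifts of $U^{\pm1}$, so $\Gamma$ is local. By (\ref{dH}) it
transforms (\ref{dnf}) into $(U_3,V_3)$.

Finally, let $U_3$ depend on $U$ alone, and suppose that
$(E\Gamma)P\rho(U)=U_3\Gamma$ with $\Gamma$ local and not constant. Let
$j_0\le j_1$ be the extreme sites of the variables (\ref{var}) in $\Gamma$.
Comparing the two sides forces $j_0=0$ and $j_1+1=0$, a contradiction. This
proves the last assertion and uniqueness.\eop

The Kronecker sum $U_1\otimes I_N+I_M\otimes U_2$ is invertible at $(I_M,I_N)$
and vanishes at $(I_M,-I_N)$. So it is not of the form $P\rho(U)$, and no
$V_3$ completes it to a discrete rule. The difference noticed by Ma and Guo is
thus exactly the difference between representations of $\g$ and of $G$.

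For $G=GL_M\times GL_N$ the two theorems give an explicit list. For a
partition $\mu$ of $k$, let $S_\mu(X)$ and $s_\mu(X)$ be the restrictions of
the $k$-fold Kronecker product and the $k$-fold Kronecker sum of $X$ to the
image of a Young symmetrizer of shape $\mu$. Every finite-dimensional
representation of $sl_M\oplus sl_N$ is a direct sum of irreducible ones
$s_\mu\otimes I+I\otimes s_\nu$. Every holomorphic representation of $G$ is a
direct sum of irreducible ones $S_\mu\otimes S_\nu$, multiplied by integer
powers of the determinants (Fulton and Harris 1991). By Schur's lemma, the
spectral matrix of every rule in Theorem 2 or Theorem 3 is, up to gauge, a
direct sum of blocks
\[
(P_0+Z_1\tr U_1+Z_2\tr U_2)\otimes I\otimes I
+I\otimes s_\mu(U_1)\otimes I+I\otimes I\otimes s_\nu(U_2)
\]
or, respectively,
\[
(\det U_1)^{k}(\det U_2)^{l}\,P_0\otimes S_\mu(U_1)\otimes S_\nu(U_2),
\qquad k,l\in\mathbb Z.
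\]
Here $P_0,Z_1,Z_2$ are commuting constant matrices. Apart from these abelian
factors, every rule comes from iterating (\ref{mg}), restricting to constant
subspaces and taking direct sums.

We turn to the product model $u_t=[K,S]=K'[S]-S'[K]$. From now on all matrices,
including gauge matrices, are functions of $u$ and finitely many of its
derivatives or shifts. A zero curvature representation is {\it trivial} if it
is gauge equivalent to a pair independent of $u$. A Lax representation is
trivial if its spectrum is independent of $u$. Every evolution equation has
trivial representations, so the problem asks for a nontrivial one.

\begin{thm} {\rm (Product models)}
In each of the Lax, continuous and discrete cases there are two integrable
models $u_t=K$ and $u_t=S$, with $2\times2$ representations, such that every
representation of $u_t=[K,S]$ of the same type is trivial, whatever its matrix
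size and order. In the continuous case both models can be taken to be the KdV
equation, and in the discrete case the Volterra lattice, written in two
different dependent variables.
\end{thm}

The proof consists of the following three examples, each of which specifies
the class of functions allowed. The conclusions hold at every fixed value of a
spectral parameter, if one is present.

\medskip
\noindent{\bf Example 1:}
For $u=(a,b)$ take the open two-particle Toda lattice and a harmonic
oscillator,
\[
K=(ab,\,-a^2),\qquad S=(b+1,\,\kappa-a),\qquad\kappa=2^{1/4}.
\]
With
\[
L(a,b)=\begin{pmatrix}b&a\\a&-b\end{pmatrix},\qquad
J=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
they have the Lax pairs $(L(a,b),aJ)$ and $(L(a-\kappa,b+1),J)$. Their product
is
\[
[K,S]=\bigl(b^2+b+\kappa a,\ -a(b+2)\bigr).
\]
We show that it has no nonconstant integral meromorphic on $\mathbb C^2$. The
traces of the powers of any meromorphic Lax matrix are then constant.

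The point $(-2/\kappa,-2)$ is an equilibrium with eigenvalues $\kappa$ and
$2/\kappa$, whose ratio is irrational. In suitable coordinates the linear part
there is $\Lambda=\kappa y\pa_y+(2/\kappa)z\pa_z$, and distinct monomials have
distinct eigenvalues under $\Lambda$. If a rational integral of $\Lambda$ is
written in lowest terms, its numerator and denominator are eigenvectors with
the same eigenvalue. Hence it is constant.

Let $\varphi/\chi$ be a nonzero meromorphic integral of $[K,S]$ near the
equilibrium. The ratio of the lowest homogeneous parts of $\varphi$ and $\chi$
is an integral of $\Lambda$, hence a constant $\gamma$. If the integral
$(\varphi-\gamma\chi)/\chi$ were nonzero, its corresponding ratio would be a
constant of positive degree, which is impossible. So $\varphi/\chi=\gamma$.

\medskip
\noindent{\bf Example 2:}
Write $u_k=\pa_x^ku$ and $\pa_k=\pa/\pa u_k$. For any analytic functions
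$f(u)$ and $g(u)$, let
\[
K=u_3+fu_1,\qquad S=u_3+W+gu_1,\qquad W=3u_1u_2+u_1^3.
\]
When $f=6u$ and $g=6e^u$, these are the KdV equation $v_t=v_{xxx}+6vv_x$ for
$v=u$ and for $v=e^u$. Both then have the representation
\[
U=\begin{pmatrix}0&1\\ \lambda-v&0\end{pmatrix},\qquad
V=\begin{pmatrix}-v_x&4\lambda+2v\\
(4\lambda+2v)(\lambda-v)-v_{xx}&v_x\end{pmatrix}.
\]
Put $h=g-f$. We have $[fu_1,gu_1]=0$ and
\begin{align*}
[u_3,W]&=9u_2u_4+9u_3^2+18u_1u_2u_3+6u_2^3,\\
[u_3,hu_1]&=D_x(3h'u_1u_2+h''u_1^3),\\
[fu_1,W]&=-9f'u_1^2u_2-(2f'+3f'')u_1^4.
\end{align*}
Adding these gives $F=[K,S]=D_x^2X+D_xY+Z$, where
\begin{gather*}
X=\tfrac92u_2^2,\qquad Y=9u_1u_2^2+3h'u_1u_2+h''u_1^3,\\
Z=-3u_2^3-9f'u_1^2u_2-(2f'+3f'')u_1^4.
\end{gather*}
Let $(U,V)$ be any representation of $u_t=F$ that is analytic in
$x,t,u,u_1,\dots$ near some point. We show that it is trivial near that point.

Let $U$ have order at most $p$, meaning that it is free of $u_k$ for $k>p$.
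Put $\nabla_x=D_x-\ad U$ and $\nabla_t=D_t-\ad V$. The zero curvature equation
reads $D_tU=\nabla_xV$, so $V$ has order at most $p+3$. We use the
characteristic matrix of Marvan (1993) and Sakovich (1995),
\[
C=\sum_{k=0}^p(-\nabla_x)^k\pa_kU,
\]
and recall how its equation arises. Varying $u$ in a direction $\eta(x)$ gives
\[
\nabla_tU'[\eta]+U'[F'[\eta]]=\nabla_xV'[\eta].
\]
Let $\equiv$ denote equality modulo $\nabla_x$ of expressions linear in $\eta$
and its derivatives. We have $U'[\eta]\equiv C\eta$ and
$U'[F'[\eta]]\equiv CF'[\eta]$, and $\nabla_t$ commutes with $\nabla_x$. Hence
$(\nabla_tC)\eta+CF'[\eta]\equiv0$. After all derivatives are moved off $\eta$,
its coefficient must vanish:
\begin{equation}\label{char}
\nabla_tC+\sum_{k=0}^2(-\nabla_x)^k
\bigl((\pa_kX)\nabla_x^2C-(\pa_kY)\nabla_xC+(\pa_kZ)C\bigr)=0.
\end{equation}

Suppose that $p\ge1$. Then $C$ has order at most $2p$, and
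$\pa_{2p}C=(-1)^p\pa_p^2U$. The derivatives of $X,Y,Z$ occurring in
(\ref{char}) have order at most $4$, and $[V,C]$ has order less than $2p+4$.
So $u_{2p+4}$ occurs only in $D_tC$ and in $9u_2\nabla_x^4C$. Each of these
contributes $9u_2\,\pa_{2p}C$ to its coefficient. Therefore $\pa_p^2U=0$, that
is, $U=\alpha u_p+\beta$ with $\alpha,\beta$ of order at most $p-1$. Choose an
invertible $\Gamma$ of order at most $p-1$ with
$\pa_{p-1}\Gamma=\alpha\Gamma$. Then $\Gamma^{-1}U\Gamma-\Gamma^{-1}\Gamma_x$
has order at most $p-1$. Repeating this step, we reach $p=0$.

Now $U=U(x,t,u)$, $C=\pa U/\pa u$ and $\pa U/\pa t+CF=\nabla_xV$. Integration
by parts gives
\begin{equation}\label{low}
\pa U/\pa t+X\nabla_x^2C-Y\nabla_xC+ZC=\nabla_x\widetilde V
\end{equation}
for some $\widetilde V$. The left side has order at most $2$. So
$\widetilde V$ has order at most $1$, and both sides are affine in $u_2$. We
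have
\[
\nabla_xC=C_uu_1+B_0,\qquad\nabla_x^2C=C_uu_2+C_{uu}u_1^2+B_1u_1+B_2,
\]
with the $B_i$ depending only on $x,t,u$. The coefficients of $u_2^3$ and
$u_1^2u_2^2$ in (\ref{low}) give
\[
\tfrac92C_u-3C=0,\qquad\tfrac92C_{uu}-9C_u=0.
\]
These imply $\frac49C=C_{uu}=\frac43C$, so $C=0$. Thus $U$ is independent of
$u$. Considering the highest derivative in $\nabla_xV=\pa U/\pa t$ shows that
$V$ is independent of $u$ as well.

\medskip
\noindent{\bf Example 3:}
Now write $u_j=E^ju$ and $\pa_j=\pa/\pa u_j$. The Volterra lattice
$v_t=v(v^{(-1)}-v^{(1)})$, which appears in Ma and Guo (1997) as the
Bogoyavlensky lattice, has the representation
\[
U=\begin{pmatrix}1&v\\ \lambda^{-1}&0\end{pmatrix},\qquad
V=\begin{pmatrix}\frac12\lambda-v&\lambda v\\
1&-\frac12\lambda-v^{(-1)}\end{pmatrix}.
\]
Put $c(u)=1+e^{-u}$, $d(u)=e^u$ and $w(u)=c-uc'$, and write $c_j=c(u_j)$, and
so on. The choices $v=u$ and $v=1+e^u$ give
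\[
K=u_0(u_{-1}-u_1),\qquad S=c_0(d_{-1}-d_1).
\]
Their product $F=[K,S]$ is
\begin{align*}
F={}&w_0(u_1-u_{-1})(d_1-d_{-1})
 +u_0\bigl(c_1(d_2-d_0)-c_{-1}(d_0-d_{-2})\bigr)\\
&-c_0\bigl(u_1d_1(u_2-u_0)-u_{-1}d_{-1}(u_0-u_{-2})\bigr).
\end{align*}
Note that $\pa_i\pa_jF=0$ for $|i-j|\ge3$. We set
\[
f_+=\pa_2F=u_0c_1d_2-c_0u_1d_1,\qquad
f_-=\pa_0F^{(2)}=u_2c_1d_0-c_2u_1d_1.
\]
Fix any domain in $\mathbb C$, and let $\mathcal F$ be the field of
meromorphic functions of finitely many $u_j$, each ranging over this domain.
We show that every representation $(U,V)$ of $u_t=F$ over $\mathcal F$, with
$\det U\not\equiv0$, is trivial.

\smallskip
{\it Step 1: a minimal gauge.}
The gauge matrix $U$ transforms $(U,V)$ into $(EU,EV)$. So we may assume that
$U=U(u_0,\dots,u_p)$, with $p\ge0$ minimal in the gauge class. Put
\[
\Omega=\pa_p(U^{-1}\pa_0U).
\]
If $p\ge1$, then $\Omega\ne0$. This is the reduction of Igonin (2024), and the
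argument is as follows. Suppose that $\Omega=0$. Define
$\Gamma(u_0,\dots,u_{p-1})$ by $E\Gamma=U|_{u_0=a}$ for a generic constant
$a$, and put $B=(E\Gamma)^{-1}U$. Then
$\pa_0\bigl((\pa_pB)B^{-1}\bigr)=B\Omega B^{-1}=0$, and $B=I$ at $u_0=a$. So
$\pa_pB=0$, and $(E\Gamma)^{-1}U\Gamma=B\Gamma$ contradicts minimality.

\smallskip
{\it Step 2: an identity.}
For large $n$ put
\[
\Phi_k=U^{(k-1)}\cdots U^{(-n)},\qquad T=\Phi_{n+1},\qquad
\theta_k=T^{-1}\pa_kT\quad(|k|\le2).
\]
The factors $U^{(j)}$ with $j>k$ are free of $u_k$, so
\[
\theta_k=\Phi_k^{-1}(U^{-1}\pa_0U)^{(k)}\Phi_k+\Phi_k^{-1}\pa_k\Phi_k.
\]
Hence $\theta_k$ is free of $u_j$ for $j>k+p$, and
$\pa_{k+p}\theta_k=\Phi_k^{-1}\Omega^{(k)}\Phi_k$. We have
$T_t=V^{(n+1)}T-TV^{(-n)}$, where both shifts of $V$ are free of $u_0$ and
$u_{p+2}$. Applying $\pa_0$ and using
$[\pa_0,D_t]=\sum_k(\pa_0F^{(k)})\pa_k$, we obtain
\[
D_t\theta_0+\sum_{k=-2}^2(\pa_0F^{(k)})\theta_k=[V^{(-n)},\theta_0].
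\]
Applying $\pa_{p+2}$ now gives
\begin{equation}\label{key}
f_+^{(p)}\pa_p\theta_0
+\sum_{k=-2}^2\pa_{p+2}\bigl((\pa_0F^{(k)})\theta_k\bigr)=0.
\end{equation}

\smallskip
{\it Step 3: the case $p=0$.}
Let $C(u)=U^{-1}dU/du$. Equation (\ref{key}) becomes
\[
\pa_0(f_+\theta_0)-w_1(d_0+d_2)\theta_1
+\Phi_2^{-1}\pa_2\bigl(f_-C(u_2)\bigr)\Phi_2=0.
\]
Here $\theta_0,\theta_1,\Phi_2$ are free of $u_2$, and the first two terms are
affine in $d_2=e^{u_2}$. Fix all variables except $u_2=u$ at generic values
and integrate. The entries of
\[
f_-C=\bigl(c_1d_0\,u-u_1d_1\,c(u)\bigr)C(u)
\]
then lie in $\mathcal W=\operatorname{span}(1,u,e^u)$. Using two values of
$d_0$ with the same $u_1$, we see that $\xi=uC_{ij}$ and $\zeta=cC_{ij}$ both
lie in $\mathcal W$. They satisfy $u\zeta=(1+e^{-u})\xi$, an identity between
entire functions. The terms containing $e^{-u}$ show that $\xi$ is a constant
multiple of $e^u$, and setting $u=0$ gives $\xi=0$. Hence $U$ is constant, and
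$EV=UVU^{-1}$ shows that $V$ is constant too.

\smallskip
{\it Step 4: an obstruction.}
For $p\ge1$ put $r=-f_+^{(p)}/f_-$. We claim that
\begin{equation}\label{cob}
r\ne\gamma\,Eh/h\qquad
\text{for all }\gamma\in\mathbb C,\ \ 0\ne h\in\mathcal F.
\end{equation}
Since $f_+^{(p)}/f_+$ has the excluded form, it is enough to prove this for
$f_+/f_-$. If $f_+/f_-=\gamma Eh/h$, the extreme variables of $h$ show that
$h=h(u_0,u_1)$. Then $\pa_0\pa_2\log(f_+/f_-)=0$. But
\[
\pa_0\pa_2\log f_+=-\frac{u_1c_1d_1w_0d_2}{f_+^2},\qquad
\pa_0\pa_2\log f_-=-\frac{u_1c_1d_1w_2d_0}{f_-^2}.
\]
So the entire functions $w_0d_2f_-^2$ and $w_2d_0f_+^2$ would coincide. At
$u_0=u_1=0$ they equal $8u_2^2e^{u_2}$ and $0$. This proves (\ref{cob}).

\smallskip
{\it Step 5: the case $p\ge1$ is impossible.}
In this case $\pa_0\pa_{p+2}F^{(k)}=0$ for all $k$, so (\ref{key}) reduces to
\begin{equation}\label{eig}
\mathcal E^2\Omega=r\Omega,\qquad\text{where }\mathcal EX=U^{-1}(EX)U.
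\end{equation}
For $1\times1$ matrices this says that $r=Eh/h$ with $h=\Omega\,E\Omega$,
contrary to (\ref{cob}). Together with Step 3, this shows that all $1\times1$
representations are trivial.

For matrices of any size, the zero curvature equation implies that
$\nabla_t=D_t-\ad V$ commutes with $\mathcal E$. Put
$\Omega_k=\nabla_t^k\Omega$. Let $s\ge1$ be the least integer for which there
is a relation
\[
\Omega_s=\sum_{k<s}g_k\Omega_k,\qquad g_k\in\mathcal F.
\]
Then $\Omega_0,\dots,\Omega_{s-1}$ are linearly independent over $\mathcal F$.
By (\ref{eig}),
\[
\mathcal E^2\Omega_k=\nabla_t^k(r\Omega)=r\Omega_k+kr_t\Omega_{k-1}+\cdots,
\]
where the dots are a combination of the $\Omega_j$ with $j<k-1$. Apply
$\mathcal E^2$ to the relation and compare the coefficients of $\Omega_{s-1}$.
This gives $rg_{s-1}+sr_t=rE^2g_{s-1}$, that is,
\[
r_t=(Eq)r-rq,\qquad q=\frac1s\,(g_{s-1}+Eg_{s-1}).
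\]
So $(r,q)$ is a $1\times1$ representation of $u_t=F$. It must be trivial, which
contradicts (\ref{cob}). This completes the example and the proof of
Theorem 4.\eop

Theorem 4 excludes every general local formula for a nontrivial representation
of the product model, whether or not it uses Kronecker products and however it
involves $K$ and $S$. Since $1\times1$ matrices are allowed, the product model
of Example 2 does not even have a nontrivial local conservation law.

Two questions remain. Our arguments concern local matrices, and do not decide
whether the product models above have representations involving nonlocal
variables. Also, a common spectral matrix for $K$ and $S$ is known to give a
representation of $u_t=[K,S]$ (see Ma and Guo 1997 and the references there).
It would be interesting to find a condition on $K$ and $S$ that is both
necessary and sufficient for a nontrivial representation to exist.

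\newpage\small
\noindent{\bf REFERENCES}
\begin{description}
\item Fulton, W. and Harris, J. (1991). {\it Representation Theory: A First
Course}, Springer-Verlag, New York.
\item Igonin, S. (2006). {\it Journal of Geometry and Physics}, {\bf 56}, 939;
arXiv:nlin/0301042.
\item Igonin, S. (2024). Simplifications of Lax pairs for
differential-difference equations by gauge transformations and (doubly)
modified integrable equations, arXiv:2403.12022.
\item Igonin, S. (2026a). The gauge action on semi-discrete Lax
representations, its invariants, and Lax-Miura type constructions,
arXiv:2604.20830.
\item Igonin, S. (2026b). On matrix Lax representations for (1+1)-dimensional
evolutionary differential-difference equations, arXiv:2604.26870.
\item Igonin, S. and Manno, G. (2019). {\it Journal of Geometry and Physics},
{\bf 138}, 297; arXiv:1303.3575.
\item Igonin, S. and Manno, G. (2020). {\it Journal of Geometry and Physics},
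{\bf 150}, 103596; arXiv:1810.09280.
\item Ma, W. X. and Guo, F. K. (1997). {\it International Journal of
Theoretical Physics}, {\bf 36}, 697; arXiv:solv-int/9610008.
\item Marvan, M. (1993). On zero-curvature representations of partial
differential equations, in {\it Differential Geometry and Its Applications}
(Opava, 1992), Silesian University, Opava, 103.
\item Marvan, M. (2002). Scalar second order evolution equations possessing an
irreducible $sl_2$-valued zero curvature representation, arXiv:nlin/0203043.
\item Olver, P. J. (1993). {\it Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer-Verlag, New York.
\item Procesi, C. (1976). {\it Advances in Mathematics}, {\bf 19}, 306.
\item Sakovich, S. Yu. (1995). {\it Journal of Physics A: Mathematical and
General}, {\bf 28}, 2861.
\item Steeb, W.-H. and Heng, L. C. (1996). {\it International Journal of
Theoretical Physics}, {\bf 35}, 475.
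\item Yu, F. and Li, L. (2008). {\it Physics Letters A}, {\bf 372}, 3548.
\end{description}
\end{document}
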